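# Highly divisible cycles from a single universal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozhdestvenskii gave a cohomological criterion for the stable and unstable multiplicities in the generalized Steenrod problem to agree. We give a short proof that uses no spectral sequence, no Spanier–Whitehead duality and no finiteness hypothesis. The unstable multiplicity is the order of one cohomology class, and the class in the criterion is a multiple of it. We also show by counterexample that one implication in the printed statement needs a correction.

## 1. Introduction

Let $p$ be a prime, $F$ a $p$-local spectrum and $A=\pi_0F$. Call a class in $H_n(X;A)$ *realizable* if it lies in the image of the map induced by $\mu\colon\tau_{\ge0}F\to HA$. Define two multiplicities.

- $k_F(n,l)$ is the least $m>0$ such that $mx$ is realizable for every $l$-connected CW complex $X$ and every $x\in H_n(X;A)$.
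- $k^s_F(r)$ is the least $m>0$ such that $mx$ is realizable for every connective spectrum $X$ and every $x\in H_r(X;A)$.

We fix $n$, suppress it from the notation, and write
$$k_r=k_F(n,n-r-1)\quad(1\le r<n),\qquad s_r=k^s_F(r),\qquad G^\vee=\operatorname{Hom}(G,\mathbb Q/\mathbb Z).$$

### Previous results

For oriented bordism the question goes back to Steenrod and Thom. Buchstaber [Bu] proved that
$$s_r=p^{\lfloor (r-1)/(2p-2)\rfloor}\qquad(r\ge1)$$
for $KU_{(p)}$ and $MU_{(p)}$, and for $MSO_{(p)}$ with $p$ odd. Brumfiel obtained the oriented case independently (see [R1, §1]). Rozhdestvenskii [R1] proved asymptotically sharp unstable lower bounds for oriented and complex bordism.

In [R2] he treats every $p$-local $F$ of finite type. He constructs infinite loop spaces $Y_r$, classes $f_r\in H^{n-r}(Y_r;(\pi_{r-1}F)^\vee)$, and stable operations
$$\psi_r\colon H^*(-;(\pi_{r-1}F)^\vee)\to H^{*+r}(-;A^\vee),$$
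the operations being independent of $n$. His notation for these is $\widehat F^{\,n-r}_{(-r,0)}$, $\mathfrak f^r_{n-r}$ and $\chi(\theta_r)$. His main theorem, Theorem 1, asserts that the following are equivalent:

> **(i)** $k_r=s_r$.
>
> **(ii)** There is $r'\le r$ with $\psi_{r'}(f_{r'})\ne0$ and $s_{r'}=s_r$.

His Theorem 2, stated for the same data, is Theorem C below. I know of no other proof of either result.

### What is new

We construct these data directly for every $p$-local $F$, not necessarily of finite type, and deduce both results from the following formula.

**Theorem A.** *For $1\le r<n$ there is a class $u_r\in H^n(Y_r;A^\vee)$ such that*
$$k_r=\text{the order of }u_r,\qquad\qquad \psi_r(f_r)=s_{r-1}\,u_r .$$

The lack of such a universal class is named in [R2, §4] as one of two obstacles to computing the unstable multiplicities.

**Theorem B (main theorem).** *For $1\le r<n$, condition (ii) is equivalent to:*

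> **(i′)** $s_r>1$, and $k_t=s_t$ for every $t\le r$ with $s_t=s_r$.

*In particular (ii) always implies (i), and the two are equivalent when $s_r>s_{r-1}$. Condition (i) by itself holds if and only if $s_r=1$ or $(s_r/p)\,u_r\neq0$.*

**Theorem C.** *For $2\le r<n$, we have $\psi_r(f_r)\ne0$ if and only if there are a CW complex $X$ and a class $x\in H_n(X;A)$ with $d^r_{n,0}(s_{r-1}x)\ne0$ in the Atiyah–Hirzebruch spectral sequence for $F_*(X)$.*

**Why (i′) replaces (i).** The implication (i) ⇒ (ii), as printed in [R2], is false. It fails trivially when $s_r=1$, and it can also fail when $s_r>1$ (§4). What the argument of [R2] establishes is (i′) ⇔ (ii). The quantifier over all indices with the same stable multiplicity appears in the last sentence of that proof, but not in the statement. For the three spectra to which [R2] applies the theorem, we recover the printed equivalence whenever $s_r>1$ (§4).

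**Comparison of the proofs.** The proof in [R2] uses three spectral sequences. It passes from the one for $F_*$ to the one for $F^*$ by Spanier–Whitehead duality, and to a third by Brown–Comenetz duality. It then needs a pairing lemma to control the indeterminacy of differentials, a reduction to finite complexes, and Maunder's universal examples. We dualize the cofibre of $\mu$ instead. The obstruction to realizability is then an everywhere defined homomorphism with no indeterminacy, so Yoneda's lemma replaces all of these steps.

The use of Brown–Comenetz duality in this theorem, and the spaces $Y_r$, are due to [R2]. The use of Cartan's theorem to bound $s_r/s_{r-1}$ follows [Bu] and [R2]. Studying homology classes of spaces through a Pontryagin dual cohomology theory goes back to Brown and Gitler [BG]. See [STZ] for a recent low-dimensional application to Steenrod's problem.

## 2. Proof of Theorems A and B

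Spaces are pointed at a vertex, and homology is reduced. In positive degrees this changes neither $H_n$ nor realizability. We use two classical facts, both also used in [R2].

**Duality** [BC]. There is an exact contravariant functor $I$ on spectra with isomorphisms
$$[X,\Sigma^nIE]\cong\pi_n(E\wedge X)^\vee,$$
natural in $E$ and $X$. Thus $\pi_{-i}IE=(\pi_iE)^\vee$ and $IHG=H(G^\vee)$. Recall also that a homomorphism $h$ of abelian groups is zero if and only if $h^\vee$ is zero.

**Cartan's theorem** [Ca]. The group $T=H_{>0}(H\mathbb Z;\mathbb Z_{(p)})$ is killed by $p$. Hence $p$ kills every stable operation $HG\to\Sigma^rHG'$ with $G$ $p$-local and $r\ge2$. Indeed, the chain complex of $HG$ is quasi-isomorphic to $G\oplus(T\otimes^LG)$, and the first summand has no cohomology in degrees $\ge2$.

### Step 1. The universal class

Let $Q=\Sigma\tau_{\ge1}F$ be the cofibre of $\mu$. Put $Q_r=\tau_{\le r}Q$, and consider the canonical map and its dual:
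$$\kappa_r\colon HA\to Q_r,\qquad\lambda_r=I\kappa_r\colon IQ_r\to H(A^\vee).$$
The homotopy of $Q_r$ lies in degrees $2,\dots,r$, so $Q_0=Q_1=0$. Define
$$Y_r=\Omega^\infty\Sigma^nIQ_r,\qquad u_r=\Omega^\infty\Sigma^n\lambda_r\in H^n(Y_r;A^\vee).$$
The space $Y_r$, which we take to be a CW complex, is $(n-r-1)$-connected.

Let $X$ be an $(n-r-1)$-connected space or spectrum. By exactness, $x\in H_n(X;A)$ is realizable if and only if it maps to zero in $\pi_n(Q\wedge X)$. This group injects into $\pi_n(Q_r\wedge X)$, because $\tau_{>r}Q\wedge X$ is $n$-connected. Therefore
$$x\text{ is realizable}\iff\kappa_{r*}x=0.\tag{1}$$

For any space $X$ and integer $m$, the dual of $m\kappa_{r*}\colon H_n(X;A)\to\pi_n(Q_r\wedge X)$ is
$$[X,Y_r]\to H^n(X;A^\vee),\qquad g\mapsto g^*(mu_r).\tag{2}$$
If $mu_r=0$, this map vanishes for every $X$. If $mu_r\ne0$, it is nonzero for the $(n-r-1)$-connected space $X=Y_r$, as we see by taking $g=\mathrm{id}$. So $k_r$ is the order of $u_r$.

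The same argument applies to spectra, with $n=r$ and the connective spectrum $\Sigma^rIQ_r$ in place of $Y_r$. Thus
$$k_r=\operatorname{ord}(u_r),\qquad s_r=\operatorname{ord}(\lambda_r).\tag{3}$$
Step 2 shows that these orders are finite. Since $\Omega^\infty\Sigma^n$ is additive on cohomology classes and $\lambda_r$ restricts to $\lambda_{r-1}$, we also get
$$s_0=s_1=1,\qquad k_r\mid s_r,\qquad k_{r-1}\mid k_r,\qquad s_{r-1}\mid s_r.$$

### Step 2. The operations

For $r\ge2$, dualize the Postnikov cofibre sequence $\Sigma^rH\pi_{r-1}F\xrightarrow{\,j\,}Q_r\to Q_{r-1}$ to get
$$IQ_{r-1}\longrightarrow IQ_r\xrightarrow{\ Ij\ }\Sigma^{-r}H\big((\pi_{r-1}F)^\vee\big).$$
Let $f_r=\Omega^\infty\Sigma^n(Ij)$. This is the fundamental class of $Y_r$ in degree $n-r$.

Assume inductively that $s_{r-1}$ is finite. By (3), the map $s_{r-1}\lambda_r$ vanishes on $IQ_{r-1}$. Hence
$$s_{r-1}\lambda_r=\psi_r\circ Ij\tag{4}$$
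for some stable operation $\psi_r$ of degree $r$. Fix any such $\psi_r$; the choice does not involve $n$. Cartan's theorem gives $p\psi_r=0$, so $s_r$ equals $s_{r-1}$ or $ps_{r-1}$. In particular $s_r$ is finite, and it is a power of $p$.

Applying $\Omega^\infty\Sigma^n$ to (4) gives $\psi_r(f_r)=s_{r-1}u_r$. For $r=1$ the space $Y_1$ is contractible, and we put $f_1=0$ and $\psi_1=0$. This proves Theorem A. ∎

### Step 3. The criterion

By Theorem A and the divisibilities $k_r\mid s_r\mid ps_{r-1}$ among powers of $p$,
$$\psi_r(f_r)\ne0\iff k_r\nmid s_{r-1}\iff k_r=s_r>s_{r-1}.\tag{5}$$

Suppose (ii) holds. By (5), $s_r>1$ and $r'$ is the least index with $s_{r'}=s_r$. For $r'\le t\le r$ we have
$$s_r=k_{r'}\mid k_t\mid s_t=s_r,$$
which gives (i′).

Conversely, suppose (i′) holds, and let $r'$ be the least index with $s_{r'}=s_r$. Then $r'\ge2$ and $k_{r'}=s_{r'}>s_{r'-1}$, so (5) gives (ii).

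Finally, the order of $u_r$ divides the prime power $s_r$. It equals $s_r$ exactly when $s_r=1$ or $(s_r/p)u_r\ne0$. This proves Theorem B. ∎

## 3. Proof of Theorem C

We first check that, for every CW complex $X$ and $1\le r<n$,
$$x\in H_n(X;A)\text{ survives to }E^{r+1}_{n,0}\iff\kappa_{r*}x=0.\tag{6}$$

Put $W=X^n/X^{n-r-1}$, and represent $x$ by a cellular cycle $z\in H_n(X^n;A)=H_n(W;A)$. By the construction of the spectral sequence, $x$ survives to $E^{r+1}$ if and only if $z$ lifts from $F_n(X^n,X^{n-1})$ to $\pi_n(F\wedge W)$. Since $\dim W\le n$, the last group equals $\pi_n(\tau_{\ge0}F\wedge W)$. So the condition says that $z$ is realizable in $W$. By (1), this means that $\kappa_{r*}z=0$ in $\pi_n(Q_r\wedge W)$.

The homotopy of $Q_r$ lies in degrees $2,\dots,r$, so $\pi_{n+1}(Q_r\wedge X/X^n)=0$ and $\pi_n(Q_r\wedge X^{n-r-1})=0$. Hence both maps
$$\pi_n(Q_r\wedge X)\longleftarrow\pi_n(Q_r\wedge X^n)\longrightarrow\pi_n(Q_r\wedge W)$$
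are injective, and (6) follows.

Now let $r\ge2$. Since $s_{r-1}u_{r-1}=0$, statements (2) and (6) show that $s_{r-1}x$ always survives to $E^r$. By (6), its $d^r$ is nonzero exactly when $s_{r-1}\kappa_{r*}x\ne0$. By (2), this happens for some $X$ and $x$ exactly when $s_{r-1}u_r=\psi_r(f_r)$ is nonzero. ∎

## 4. The printed implication (i) ⇒ (ii)

Both differences between (i) and (i′) are necessary.

**Example 1: the condition $s_r>1$.** Let $F=H\mathbb Z_{(p)}$. Every class is realizable, so (i) always holds. For $r'\ge2$ the group $(\pi_{r'-1}F)^\vee$ is zero. For $r'=1$ the possible operations form the group $\operatorname{Ext}(A^\vee,A^\vee)$, which is zero because $A^\vee$ is divisible. So (ii) fails for every choice of spaces, classes and operations.

**Example 2: the quantifier over $t$.** Let $p=2$ and $H=H\mathbb Z/2$. Then $IH=H$, and $I$ acts on the Steenrod algebra as the antipode $\chi$ [BC]. Let $F$ be the fibre of
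$$\big(\chi(Sq^5),\ \chi(Sq^4Sq^2)\big)\colon H\to\Sigma^5H\vee\Sigma^6H.$$
This spectrum is $2$-local and of finite type, and $Q=\Sigma^5H\vee\Sigma^6H$. We have
$$\lambda_r=0\ \ (r\le4),\qquad\lambda_5=Sq^5,\qquad\lambda_6=(Sq^5,\,Sq^4Sq^2).$$
So $s_4=1$ and $s_5=s_6=2$.

Take $n=8$. Then $Y_5=K(\mathbb Z/2,3)$ and $Y_6=K(\mathbb Z/2,3)\times K(\mathbb Z/2,2)$, with
$$u_5=Sq^5\iota_3=0,\qquad u_6=Sq^5\iota_3+Sq^4Sq^2\iota_2=\iota_2^4\ne0.$$
Thus $k_6=2=s_6$, and (i) holds for $r=6$. Concretely, the mod $2$ fundamental class of the simply connected space $\mathbb{CP}^4$ is not realizable.

The only candidates in (ii) are $r'=5$ and $r'=6$. But
$$\psi_5(f_5)=u_5=0,\qquad\psi_6(f_6)=2u_6=0.$$
So (ii) fails. It also fails for any other data satisfying Theorem 2 of [R2], since that theorem determines whether $\psi_{r'}(f_{r'})$ vanishes.

The applications in [R2] are not affected.

**Corollary.** *Let $F$ be $KU_{(p)}$ or $MU_{(p)}$, or $MSO_{(p)}$ with $p$ odd. If $s_r>1$, then (i) and (ii) are equivalent.*

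*Proof.* By the splittings of Adams [Ad] and Brown–Peterson [BP], we have $\tau_{\ge0}F\simeq F'\vee F''$, where $F''$ is $0$-connected and $\pi_*F'$ lies in degrees divisible by $q=2p-2$. The spectra $F$ and $F'$ realize the same classes. For $F'$ the map $\kappa_t$, and hence $k_t$, depends only on $\lfloor(t-1)/q\rfloor$. By Buchstaber's formula, $s_t=s_r$ therefore implies $k_t=k_r$. So (i) implies (i′), and Theorem B applies. ∎

## 5. Agreement with the data of [R2]

This section only matches definitions. It is not used in the proofs of Theorems A–C.

In [R2], $\widehat F_{(-r,0)}$ is the truncation of $IF$ to degrees strictly between $-r$ and $0$, which is $\Sigma IQ_r$. Hence
$$\widehat F^{\,n-r}_{(-r,0)}=\Omega^\infty\Sigma^{n-1}\widehat F_{(-r,0)}=Y_r,$$
and the canonical class $\mathfrak f^r_{n-r}$ is $f_r$.

The operation $\theta_r$ is defined there as any representative of $d_r(e_r\iota)$ in the spectral sequence for $F^*(HA)$. Here $e_r\iota$ is the least positive multiple of the fundamental class that survives to $E_r$. In the Postnikov description of this spectral sequence [M], this says that
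$$e_r=\operatorname{ord}(\kappa_{r-1}),\qquad j\circ\theta_r=\pm e_r\kappa_r.$$
So $\chi(\theta_r)=I\theta_r$ satisfies (4) up to sign, provided that $\operatorname{ord}(\kappa_t)=s_t$ for all $t$.

This holds when $F$ has finite type. By (3), $s_t$ divides $\operatorname{ord}(\kappa_t)$. Conversely, $s_t\kappa_t$ has zero dual, so it induces zero on the homology of every spectrum. Applying this to duals of finite spectra shows that it vanishes on every finite spectrum mapping to $HA$. Write $A=A'\otimes\mathbb Z_{(p)}$ with $A'$ finitely generated, and let $K$ be a finite $t$-skeleton of $HA'$. Since $Q_t$ is $p$-local and has no homotopy above degree $t$, the restriction
$$[HA,Q_t]=[HA',Q_t]\to[K,Q_t]$$
is injective. Hence $s_t\kappa_t=0$.

Theorems B and C therefore hold for exactly the spaces, classes and operations of [R2], with any choice of $\theta_r$ allowed there.
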